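\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{thm-lit}{Theorem}
\renewcommand{\thethm-lit}{\Alph{thm-lit}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\de}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\vp}{\varphi}
\newcommand{\qri}{\operatorname{Qr}_1}
\newcommand{\dm}{\operatorname{dom}}
\newcommand{\jj}{\mathbf{j}}
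\newcommand{\ma}{\mathbf{a}}
\newcommand{\mb}{\mathbf{b}}
\newcommand{\md}{\mathbf{d}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{A short proof of the dividing line within simple unstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malliaris and Shelah proved that if $\mu<\lambda\le 2^\mu$, then some regular
ultrafilter on $\lambda$ saturates the stable theories, the random graph and all
theories with their property $\qri$, but no non-low or non-simple theory. We give a
short proof. The ultrafilter comes from one greedy induction, whose only rule is to
stay outside an ideal defined in advance. For the dividing line itself, the null
ideal of a finitely additive probability measure suffices. The random graph is then
saturated by tossing coins, and no good or excellent filter is needed. For the full
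statement, including $\qri$, we use a Boolean-valued measure instead, obtained by
applying Kunen's theorem on good ultrafilters inside a forcing extension.
\end{abstract}

\maketitle

\section{Introduction}

Keisler's order \cite{Ke} ranks countable theories by asking which regular
ultrafilters saturate their ultrapowers. Shelah \cite[Chapter VI]{Sh} showed that its
two lowest classes consist exactly of the stable theories. The first ZFC division
among the unstable theories was found by Malliaris and Shelah \cite{MS1}, who separated
the random graph from every non-low or non-simple theory.

Their proof has two stages. A transfinite induction with independent functions
produces an \emph{excellent} (equivalently, good) filter with a prescribed quotient
Boolean algebra. A second induction produces an ultrafilter on that algebra. The
stages are linked by a transfer theorem, called separation of variables, and
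non-saturation is deduced from earlier theorems on flexible ultrafilters. The
hypothesis $\lambda\le 2^\mu$ was removed from the random graph argument in \cite{MS2},
which still starts from an excellent filter. Ulrich \cite{U2} and Parente \cite{Pa}
recast the method in terms of Boolean-valued models and Boolean ultrapowers. The two
stages remain in place in the recent survey \cite{Ma2}.

In this paper we replace the first stage by a formula, and we prove the rest directly.

\begin{thm-m}[Theorem \ref{t:main} below]
Let $\aleph_0\le\mu<\lambda$. There is a regular ultrafilter on $\lambda$ which
saturates all countable stable theories, the random graph, and all countable $T$
satisfying $\qri(T,\lambda,\mu)$, and which saturates no non-low or non-simple theory.
\end{thm-m}

This contains \cite[Theorem 11.1]{MS1}, where $\lambda\le2^\mu$ is also assumed. From
\cite{MS1} we take definitions and some ideas, credited below, but no results. Numbered
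references to that paper follow the preprint of August 2012.

The paper is arranged as follows. \S\ref{s:summary} explains the method and its
sources, and \S\ref{s:defn} fixes notation. \S\ref{s:greedy} builds the ultrafilter
from an ideal and treats stable theories. \S\ref{s:omit} proves non-saturation.
\S\ref{s:measure} and \S\ref{s:boolean} each supply a suitable ideal, and
\S\ref{s:line} concludes. \emph{Only one of the two ideals is needed in any one
proof.} The more elementary one, in \S\ref{s:measure}, gives the dividing line as
stated in the introduction of \cite{MS1}. The one in \S\ref{s:boolean} gives the Main
Theorem in full.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Summary of results}\label{s:summary}

\subsection{One induction}
Fix an ideal of null sets on the index set. List all potential types, and at each
step promise to realize the current one if the promises made so far would still have
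non-null finite intersections. A type then ends up realized provided it can be
realized compatibly with any fewer than $2^\lambda$ promises (Lemma \ref{l:greedy}).
A chain condition on the ideal, with Fodor's lemma, shows that a type of size $\mu^+$
is omitted in each non-low or non-simple theory (Theorem \ref{t:omit}).

\subsection{Two ideals}
Our index set is a product $Q\times J$, where $Q=[\lambda]^{<\aleph_0}$. On the fibre
over $v\in Q$ we attend only to the finitely many formulas indexed by $v$. Both ideals
are given by a formula of the shape
\[ X \text{ is null} \iff \lim_{v\to\ee}\ (\text{size of the fibre of $X$ over $v$})=0. \]

In \S\ref{s:measure}, size is a finitely additive probability and $\ee$ is an arbitrary
ultrafilter containing the sets $\{v:\alpha\in v\}$. We realize a type in the random
graph by choosing a vertex at random. On each fibre it meets $n$ given compatible
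requirements with probability at least $4^{-n}$. This bound does not depend on the
fibre, so it survives the limit. That uniformity is why no goodness is needed.

The property $\qri$ is a statement about a particular complete Boolean algebra $\ba$.
In \S\ref{s:boolean}, therefore, size takes values in $\ba$, and $\ee$ is a good
ultrafilter of the forcing extension by $\ba$. One short lemma (Lemma \ref{l:lift})
then does the work of both the existence theorem and separation of variables.

\begin{disc}
To our knowledge, what is new is the use of these two ideals. The plan of playing a
chain condition against a sufficiently generic ultrafilter is from \cite{MS1}, with
roots in \cite[VI.3]{Sh}. So are two devices used below: naming a parameter by the
least index with which it coincides, and gluing $\mu$ partial solutions along an
unused coordinate. Our greedy ultrafilters adapt the approximations of \cite{MS2} and
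the perfect ultrafilters of \cite{MS3}. That a chain condition obstructs saturation of
non-low and non-simple theories is known, through flexibility \cite{Ma1,MS1} and in
other forms \cite{MS3,U1,U3}; we give a direct argument for both cases at once.
Ulrich \cite{U2} remarks that compactness for Boolean-valued models can be had by
applying compactness in a generic extension, and we treat Kunen's theorem in the same
spirit. Ultrafilters made of sets of positive measure have been studied for other
purposes, for example in \cite{Be}.
\end{disc}

\section{Basic definitions}\label{s:defn}

\begin{conv}
Theories are complete and countable, with infinite models. Variables and parameters
may be finite tuples. We fix $\aleph_0\le\mu<\lambda$ and put
$Q=[\lambda]^{<\aleph_0}$. The letters $u,v$ range over $Q$. The \emph{cones} are the
sets $\{v\in Q:\alpha\in v\}$ for $\alpha<\lambda$.
\end{conv}

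An ultrafilter $\de$ on a set $I$ of size $\lambda$ is \emph{regular} if it has members
$X_\alpha$ ($\alpha<\lambda$) such that each point of $I$ lies in $X_\alpha$ for only
finitely many $\alpha$. Such a $\de$ \emph{saturates} $T$ if $M^I/\de$ is
$\lambda^+$-saturated for all $M\models T$. Keisler's order is defined by:
$T_1\trianglelefteq T_2$ if every regular ultrafilter saturating $T_2$ saturates $T_1$.

\begin{thm-lit}[Keisler \cite{Ke}, Corollary 2.1]\label{t:keisler}
If $\de$ is regular and $M^I/\de$ is $\lambda^+$-saturated for one $M\models T$, then
$\de$ saturates $T$.
\end{thm-lit}

\begin{defn}\label{d:low}
An indexed family of formulas is \emph{$n$-consistent} if any $n$ of them have a
common solution, and \emph{$k$-inconsistent} if no $k$ of them do.
\begin{enumerate}
\item $T$ is \emph{non-simple} if there are $\vp(x;y)$, $k<\omega$ and parameters
$\langle b_\eta:\eta\in{}^{<\omega}\omega\rangle$ such that the formulas
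$\vp(x;b_\eta)$ along any branch are consistent, while those at the immediate
successors of any node are $k$-inconsistent.
\item $T$ is \emph{non-low} if there is $\vp(x;y)$ such that for every $n$ there is an
indiscernible sequence $\langle b^n_i:i<\omega\rangle$ with
$\{\vp(x;b^n_i):i<\omega\}$ $n$-consistent but inconsistent, hence $k_n$-inconsistent
for some $k_n$.
\end{enumerate}
\end{defn}

The next fact is standard \cite[Chapter III]{Sh}. The type does not fork over some
countable elementary submodel, and so is a coheir of its restriction to that submodel.

\begin{fact}\label{f:stable}
If $T$ is stable and $N\models T$, then every $p\in S(N)$ is finitely satisfiable in
some countable subset of $N$.
\end{fact}

A \emph{condition} is a finite partial function from $2^\lambda$ to $\mu$.

\begin{thm-lit}[Engelking and Kar\l owicz \cite{EK}, Theorem 3]\label{t:ek}
There are a set $J$ of size $\lambda$ and functions $g_\gamma:J\to\mu$
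$(\gamma<2^\lambda)$ such that for every condition $h$ the set
$J_h=\{s\in J: g_\gamma(s)=h(\gamma)\text{ for all }\gamma\in\dm h\}$ is nonempty.
\end{thm-lit}

Fix these. Let $g:J\to\mu^{2^\lambda}$ be the map with coordinates $g_\gamma$, where
$\mu^{2^\lambda}$ is the product of discrete spaces. Let $\mathcal A$ be the algebra of
subsets of this space which depend on finitely many coordinates. By Theorem
\ref{t:ek}, $O\mapsto g^{-1}(O)$ embeds $\mathcal A$ in $\mcp(J)$.

\begin{conv}
The index set is $I=Q\times J$, so $|I|=\lambda$. For $X\subseteq I$ write
$X^v=\{s:(v,s)\in X\}$. Put $g_\gamma(v,s)=g_\gamma(s)$, $I_h=Q\times J_h$, and
$C_\alpha=\{(v,s)\in I:\alpha\in v\}$. For a sentence $\theta$ with parameters from
$M^I$, let $[\theta]$ be the set of $t\in I$ such that $\theta$ holds in $M$ when its
parameters are evaluated at $t$.
\end{conv}

\begin{defn}
A \emph{problem} consists of a structure $M$ with universe $\omega$ in a countable
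language, and formulas $\langle\theta_\alpha(x):\alpha<\lambda\rangle$ with parameters
from $M^I$. We write
\[ \theta_u=\bigwedge_{\alpha\in u}\theta_\alpha, \qquad A_u=[\exists x\,\theta_u(x)], \]
so $A_\emptyset=I$. The problem is \emph{$\de$-consistent} if every $A_u\in\de$. We
say $\de$ \emph{solves} it if there is $c\in M^I$ with $[\theta_\alpha(c)]\in\de$ for
all $\alpha$.
\end{defn}

Up to renaming symbols there are $2^\lambda$ problems. By \L o\'s's theorem and Theorem
\ref{t:keisler}, a regular $\de$ saturates $T$ if it solves all $\de$-consistent
problems over one countable model of $T$. Quantifier elimination and the extension
axioms give the following special case.

\begin{obs}\label{o:rg}
A regular $\de$ saturates the random graph if it solves all $\de$-consistent problems
over the countable random graph of the form
\[ \theta_\alpha(x)=(xRa_\alpha)^{i_\alpha}\wedge x\ne a_\alpha
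\qquad(a_\alpha\in M^I,\ i_\alpha\in\{0,1\}), \]
where exponent $0$ denotes negation. For such a problem, $t\in A_u$ if and only if
$i_\alpha=i_\beta$ whenever $\alpha,\beta\in u$ and $a_\alpha(t)=a_\beta(t)$.
\end{obs}

\section{The greedy ultrafilter}\label{s:greedy}

Given an ideal on $I$, we call its members \emph{null} and all other subsets of $I$
\emph{positive}. A family of sets is \emph{centered} if all its finite intersections
are positive, and \emph{small} if it has size less than $2^\lambda$.

\begin{defn}\label{d:adm}
An ideal $\nn$ on $I$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] each $I\setminus C_\alpha$ is null and each $I_h$ is positive;
\item[(b)] each positive $X$ has a \emph{support}, meaning a set
$W\subseteq2^\lambda$ of size at most $\lambda$ such that $X\cap I_h$ is positive
whenever $\dm h\cap W=\emptyset$;
\item[(c)] if $X$ is positive and $\gamma<2^\lambda$, then $g_\gamma$ is constant on
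some positive subset of $X$;
\item[(d)] for every $k<\omega$, any sequence of $\mu^+$ positive sets has $k$ terms
with a common point.
\end{enumerate}
\end{defn}

For this section and the next, fix an admissible $\nn$.

\begin{defn}
Let $\de$ be an ultrafilter on $I$. A problem is \emph{approachable} for $\de$ if for
every small $\sS\subseteq\de$ there is $c\in M^I$ such that
\[ Y\cap[\theta_u(c)] \text{ is positive for all } Y\in\sS \text{ and } u\in Q. \]
We call $\de$ \emph{greedy} if its members are positive and it solves every problem
which is approachable for it.
\end{defn}

A greedy ultrafilter contains every $C_\alpha$, so it is regular.

\begin{lemma}\label{l:greedy}
Every centered family $\sS_0$ of size at most $\lambda$ extends to a greedy ultrafilter.
\end{lemma}

\begin{proof}
List the problems in order type $2^\lambda$. We define increasing centered families
$\sS_\xi$, taking unions at limits. At stage $\xi$, consider the $\xi$th problem. If
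there is $c$ such that $\sS_\xi\cup\{[\theta_\alpha(c)]:\alpha<\lambda\}$ is centered,
choose one and let this family be $\sS_{\xi+1}$. Otherwise let $\sS_{\xi+1}=\sS_\xi$.
The union of all the $\sS_\xi$ is centered, so together with the complements of the
null sets it extends to an ultrafilter $\de$.

Suppose the $\xi$th problem is approachable for $\de$. The finite intersections of
members of $\sS_\xi$ form a subfamily of $\de$ of size at most
$\lambda+|\xi|<2^\lambda$. Hence a suitable $c$ existed at stage $\xi$, and $\de$
solves the problem.
\end{proof}

\begin{claim}\label{c:stable}
A greedy ultrafilter $\de$ saturates every stable theory.
\end{claim}

\begin{proof}
Take a $\de$-consistent problem over a stable $M$. Extend it to a complete type over
$M^I/\de$ and apply Fact \ref{f:stable}. We get $c_\epsilon\in M^I$ ($\epsilon<\mu$,
repetitions allowed) such that for each $u$ there is $\epsilon(u)$ with
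$[\theta_u(c_{\epsilon(u)})]\in\de$.

Let $\sS\subseteq\de$ be small. The sets $Y\cap[\theta_u(c_{\epsilon(u)})]$, for
$Y\in\sS$ and $u\in Q$, are positive. Choose a support for each. The union of these
supports has size at most $|\sS|+\lambda<2^\lambda$, so it omits some $\gamma$. Put
$c(t)=c_{g_\gamma(t)}(t)$. Then
\[ Y\cap[\theta_u(c)]\ \supseteq\
Y\cap[\theta_u(c_{\epsilon(u)})]\cap\{t:g_\gamma(t)=\epsilon(u)\}, \]
and the right side is positive. So the problem is approachable.
\end{proof}

\section{On non-saturation}\label{s:omit}

Let $S=\mu^+\setminus\omega$. We first put the two kinds of theory in a common form.

\begin{claim}\label{c:array}
If $T$ is non-simple or non-low, there are $\vp(x;y)$, $M\models T$ and
$a_{r,\alpha}\in M$ $(\alpha\in S,\ r\in[\alpha]^{<\aleph_0})$ such that:
\begin{enumerate}
\item[(i)] for each $r$, the family
$\{\vp(x;a_{r,\alpha}):\alpha\in S,\ r\subseteq\alpha\}$ is $k$-inconsistent for some $k$;
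\item[(ii)] if $w\subseteq\mu^+$ is finite, $u\subseteq w\cap S$ and
$|u|\le|w\cap\omega|$, then $\{\vp(x;a_{w\cap\alpha,\alpha}):\alpha\in u\}$ is consistent.
\end{enumerate}
\end{claim}

\begin{proof}
By compactness, the tree in Definition \ref{d:low} may be taken $\mu^+$-branching, and
the sequences there may be taken of length $\mu^+$. If $T$ is non-simple, let
$a_{r,\alpha}=b_\eta$, where $\eta$ lists $r\cup\{\alpha\}$ in increasing order. The
nodes in (i) are immediate successors of one node, and those in (ii) lie on one
branch. If $T$ is non-low, let $a_{r,\alpha}=b^n_\alpha$, where $n=|r\cap\omega|$.
Then (i) holds with $k=k_n$. The parameters in (ii) all come from the sequence with
$n=|w\cap\omega|$, which is $n$-consistent.
\end{proof}

For $\alpha\in S$ fix a surjection $e_\alpha:\mu\to[\alpha]^{<\aleph_0}$, and put
$r_\alpha(t)=e_\alpha(g_\alpha(t))$. For finite $w\subseteq\mu^+$ let
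\[ P_w=\{t\in I:\text{ for some finite $w'$ with } w\subseteq w'\subseteq\mu^+,\
r_\alpha(t)=w'\cap\alpha\text{ for all }\alpha\in w\cap S\}. \]
Taking $w'=w$ shows that $P_w$ contains some $I_h$. Also
$P_{w_1\cup w_2}\subseteq P_{w_1}\cap P_{w_2}$. So the $P_w$ form a centered family
of size at most $\mu^+\le\lambda$.

\begin{theorem}\label{t:omit}
Let $\de$ be an ultrafilter of positive sets which contains every $P_w$. Then $\de$
saturates no non-simple or non-low theory.
\end{theorem}

\begin{proof}
In the notation of Claim \ref{c:array}, define $a_\alpha\in M^I$ by
$a_\alpha(t)=a_{r_\alpha(t),\alpha}$. Consider $p(x)=\{\vp(x;a_\alpha):\alpha\in S\}$.

\step{Step 1: $p$ is a type.} Given a finite $u\subseteq S$, let
$w=u\cup\{0,\dots,|u|-1\}$. If $t\in P_w$, with witness $w'$, then (ii) applied to $w'$
shows that $\{\vp(x;a_\alpha(t)):\alpha\in u\}$ is consistent. Since $P_w\in\de$, $p$
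is finitely satisfiable in $M^I/\de$.

\step{Step 2: $p$ is omitted.} Suppose $c$ realizes $p$. By \ref{d:adm}(c), each
$[\vp(c;a_\alpha)]$ has a positive subset $X_\alpha$ on which $r_\alpha$ takes a
constant value $r^*_\alpha\in[\alpha]^{<\aleph_0}$. The map
$\alpha\mapsto\sup r^*_\alpha$ is regressive on $S$. By Fodor's lemma it has a constant
value $\beta$ on a set of size $\mu^+$. As $\beta+1$ has at most $\mu$ finite subsets,
there is $r$ such that $r^*_\alpha=r$ for $\mu^+$ many $\alpha$. Take $k$ from (i) for
this $r$. By \ref{d:adm}(d), some $k$ of the corresponding $X_\alpha$ share a point
$t$. Then $c(t)$ satisfies $k$ of the formulas $\vp(x;a_{r,\alpha})$, contradicting (i).
\end{proof}

\section{A measure for the random graph}\label{s:measure}

In this section $\mu=\aleph_0$, and $\lambda$ is any uncountable cardinal.

Give $n\in\omega$ probability $2^{-n-1}$, and give $\mathcal A$ the product measure.
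Transfer this measure to the copy of $\mathcal A$ in $\mcp(J)$, and extend it by the
Hahn--Banach theorem to a finitely additive probability $m$ on all of $\mcp(J)$. Thus
$m(J_h)=\prod_{\gamma\in\dm h}2^{-h(\gamma)-1}$. Let $\ee$ be any ultrafilter on $Q$
containing the cones, and define a finitely additive probability on $\mcp(I)$ by
\[ \nu(X)=\lim_{v\to\ee}m(X^v). \]

\begin{claim}\label{c:bessel}
For each $Z\subseteq J$ there is a countable $W(Z)\subseteq2^\lambda$ such that
$m(Z\cap J_h)=m(Z)\,m(J_h)$ whenever $\dm h\cap W(Z)=\emptyset$.
\end{claim}

\begin{proof}
Among the conditions for which the equation fails, choose a maximal family $H$ with
pairwise disjoint domains. Consider the positive semidefinite form $\int ff'\,dm$ on
finite-valued real functions on $J$. The functions $1_{J_h}-m(J_h)$, for $h\in H$, are
pairwise orthogonal, and none of them is orthogonal to $1_Z$. By Bessel's inequality,
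$H$ is countable. Let $W(Z)=\bigcup_{h\in H}\dm h$, which works by maximality.
\end{proof}

\begin{claim}\label{c:adm1}
The ideal $\nn_\nu=\{X:\nu(X)=0\}$ is admissible.
\end{claim}

\begin{proof}
(a) We have $\nu(C_\alpha)=1$ and $\nu(I_h)=m(J_h)>0$.

(b) If $\dm h$ misses $\bigcup_{v}W(X^v)$, then $\nu(X\cap I_h)=\nu(X)\,m(J_h)$.

(c) Choose $n$ with $2^{-n}<\nu(X)$. The set where $g_\gamma\ge n$ has measure
$2^{-n}$, so $X$ meets one of the first $n$ level sets of $g_\gamma$ in a positive set.

(d) For some $n$, infinitely many of the given sets have measure greater than $1/n$.
The sum of the indicator functions of $nk$ of these has integral greater than $k$, so
it exceeds $k$ at some point.
\end{proof}

\begin{lemma}\label{l:rg1}
An ultrafilter $\de$ which is greedy for $\nn_\nu$ saturates the random graph.
\end{lemma}

\begin{proof}
Take a $\de$-consistent problem as in Observation \ref{o:rg}, and a small
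$\sS\subseteq\de$.

\step{Step 1: Unused coordinates.} For $t=(v,s)$ define $\ell_t:v\to v$ by
\[ \ell_t(\alpha)=\min\{\beta\in v:a_\beta(t)=a_\alpha(t)\}. \]
For $Y\in\sS$, $u\subseteq v$ and $\ell:v\to v$, let
\[ Z_{Y,u,v,\ell}=\{s\in J:(v,s)\in Y\cap A_u\text{ and }\ell_{(v,s)}=\ell\}. \]
There are fewer than $2^\lambda$ such sets. Choose distinct $\gamma_\beta<2^\lambda$
($\beta<\lambda$) outside all the countable sets $W(Z_{Y,u,v,\ell})$.

\step{Step 2: A random vertex.} For $t=(v,s)$, choose a vertex $c(t)$ different from
$a_\alpha(t)$ for all $\alpha\in v$, such that
\[ c(t)\,R\,a_\alpha(t)\iff g_{\gamma_{\ell_t(\alpha)}}(t)=1\qquad(\alpha\in v). \]
This is possible because $v$ is finite and $\ell_t(\alpha)$ depends only on the vertex
$a_\alpha(t)$.

\step{Step 3: The estimate.} Fix $Y\in\sS$ and $u\subseteq v$, and suppose that
$Z=Z_{Y,u,v,\ell}$ is nonempty. If $\alpha,\beta\in u$ and $\ell(\alpha)=\ell(\beta)$,
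then $i_\alpha=i_\beta$, because $Z\subseteq (A_u)^v$. So
$h(\gamma_{\ell(\alpha)})=i_\alpha$ ($\alpha\in u$) defines a condition, with
$m(J_h)\ge4^{-|u|}$. By Step 2, $Z\cap J_h\subseteq[\theta_u(c)]^v$. By Step 1,
$m(Z\cap J_h)\ge4^{-|u|}m(Z)$. Summing over the finitely many $\ell$ gives
\[ m\big((Y\cap[\theta_u(c)])^v\big)\ge4^{-|u|}\,m\big((Y\cap A_u)^v\big)
\qquad\text{for all }v\supseteq u. \]
Taking the limit along $\ee$, we get
$\nu(Y\cap[\theta_u(c)])\ge4^{-|u|}\nu(Y\cap A_u)$. This is positive, since
$Y\cap A_u\in\de$. So the problem is approachable.
\end{proof}

\begin{concl}\label{c:line}
On every uncountable $\lambda$ there is a regular ultrafilter which saturates the
stable theories and the random graph, but no non-low or non-simple theory.
\end{concl}

\begin{proof}
By Lemma \ref{l:greedy}, extend the sets $P_w$ to an ultrafilter greedy for $\nn_\nu$.
Apply Claim \ref{c:stable}, Lemma \ref{l:rg1} and Theorem \ref{t:omit}.
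\end{proof}

\section{A Boolean-valued measure}\label{s:boolean}

We return to arbitrary $\aleph_0\le\mu<\lambda$. Nothing from \S\ref{s:measure} is used
here.

Let $\ba$ be the regular open algebra of $\mu^{2^\lambda}$, which is the algebra
$\ba_{2^\lambda,\mu}$ of \cite{MS1}. Write $\mx_h$ for the basic clopen set given by a
condition $h$, and $\mx_{\gamma,\epsilon}$ when $h=\{(\gamma,\epsilon)\}$. The $\mx_h$
are dense in $\ba$. By the $\Delta$-system lemma, any sequence of $\mu^+$ conditions has
$\mu^+$ pairwise compatible terms. In particular $\ba$ has the $\mu^+$-c.c., so
$\lambda$ remains a cardinal in the Boolean-valued universe $V^\ba$. We write
$\|\cdot\|$ for truth values in $V^\ba$ and $\dot G$ for its generic filter; see
\cite[Chapter 14]{Je}.

\subsection{The ideal}
An ultrafilter $\ee$ is \emph{good} (that is, $\lambda^+$-good) if for any sets
$B_u\in\ee$ ($u\in Q$) which decrease as $u$ grows, there are $Z_\alpha\in\ee$
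($\alpha<\lambda$) with $\bigcap_{\alpha\in u}Z_\alpha\subseteq B_u$ for all nonempty $u$.

\begin{thm-lit}[Kunen \cite{Ku}]\label{t:kunen}
Every infinite cardinal $\lambda$ carries a regular good ultrafilter.
\end{thm-lit}

It follows that $Q$ carries a good ultrafilter containing the cones. Indeed, let
$\langle X_\alpha:\alpha<\lambda\rangle$ witness regularity. Every member of $Q$ has
$\lambda$ supersets in $Q$, so there is an injection $f:\lambda\to Q$ with
$f(i)\supseteq\{\alpha:i\in X_\alpha\}$. Take the image of the ultrafilter under $f$.

This is a theorem of ZFC, so it holds in $V^\ba$. By the maximum principle, fix a name
$\dot\ee$ which is, with value $1$, a good ultrafilter on $Q$ containing the cones.

Sikorski's extension theorem says that a homomorphism from a subalgebra of a Boolean
algebra into a complete Boolean algebra extends to the whole algebra
\cite[Theorem 5.9]{Ko}. So the map $g^{-1}(O)\mapsto O$ ($O\in\mathcal A$) extends to a
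homomorphism $\pi:\mcp(J)\to\ba$, and $\pi(J_h)=\mx_h$. Moreover $\pi$ is onto. Given
$\mb\in\ba$, the set $Z=\bigcup\{J_h:\mx_h\le\mb\}$ contains $J_h$ when $\mx_h\le\mb$
and misses $J_h$ when $\mx_h\wedge\mb=0$. By density, $\pi(Z)=\mb$.

For $X\subseteq I$, let $\dot X$ be the name for a subset of $Q$ with
$\|v\in\dot X\|=\pi(X^v)$ for all $v$. Since $\pi$ is onto, every name for a subset of
$Q$ is equivalent to one of this form. Define
\[ \jj(X)=\|\dot X\in\dot\ee\|. \]
Then $\jj:\mcp(I)\to\ba$ is a homomorphism, $\jj(C_\alpha)=1$, and
$\jj(Q\times Z)=\pi(Z)$ for $Z\subseteq J$. In particular $\jj$ is onto and
$\jj(I_h)=\mx_h$.

\begin{claim}\label{c:adm2}
The ideal $\nn_\jj=\{X:\jj(X)=0\}$ is admissible.
\end{claim}

\begin{proof}
We have just seen (a). If $X$ is positive, choose a condition $p$ with
$\mx_p\le\jj(X)$. Then $\dm p$ is a support of $X$, giving (b). Extending $p$ to the
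coordinate $\gamma$ gives (c). Given $\mu^+$ positive sets, any $k$ whose conditions are
pairwise compatible have positive intersection, giving (d).
\end{proof}

For a sequence $\langle\mb_\alpha:\alpha<\lambda\rangle$ in $\ba$, write
$\mb_u=\bigwedge_{\alpha\in u}\mb_\alpha$.

\begin{lemma}\label{l:lift}
Suppose we are given a problem and elements $\mb_\alpha\in\ba$ with $\mb_u\le\jj(A_u)$
for all $u$. Then there is $c\in M^I$ with $\mb_\alpha\le\jj([\theta_\alpha(c)])$ for
all $\alpha$.
\end{lemma}

\begin{proof}
In $V^\ba$, let $\Gamma=\{\alpha:\mb_\alpha\in\dot G\}$. The sets
$\dot A_{u\cap\Gamma}$ belong to $\dot\ee$ and decrease as $u$ grows. Goodness gives
$\dot Z_\alpha\in\dot\ee$ for $\alpha\in\Gamma$, with
$\bigcap_{\alpha\in u}\dot Z_\alpha\subseteq\dot A_u$ for all nonempty finite
$u\subseteq\Gamma$. Put $\dot Z_\alpha=\emptyset$ for $\alpha\notin\Gamma$, so that this
inclusion holds for all nonempty $u$.

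Back in $V$, use the maximum principle to get names for these sets, and represent the
names by sets $Z_\alpha\subseteq I$. Then $\jj(Z_\alpha)=\mb_\alpha$, and
\begin{equation}\label{e:null}
\pi\Big(\big(\textstyle\bigcap_{\alpha\in u}Z_\alpha\setminus A_u\big)^v\Big)=0
\qquad\text{for all $v$ and all nonempty $u$.}
\end{equation}
For $t=(v,s)$ let $u(t)=\{\alpha\in v:t\in Z_\alpha\}$, and let
$K=\{t:t\notin A_{u(t)}\}$. The fibre $K^v$ is covered by the finitely many sets in
\eqref{e:null} with $u\subseteq v$. So $\pi(K^v)=0$ for every $v$, and hence
$\jj(K)=0$. For $t\notin K$, let $c(t)$ be a solution of $\theta_{u(t)}$ at $t$. For
$t\in K$, let $c(t)$ be arbitrary. Then
$[\theta_\alpha(c)]\supseteq(Z_\alpha\cap C_\alpha)\setminus K$, and $\jj$ sends the
right side to $\mb_\alpha$.
\end{proof}

\subsection{Saturation}
Let $\de$ be greedy for $\nn_\jj$. By Lemma \ref{l:lift}, $\de$ solves a given problem
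provided that for each small $\sS\subseteq\de$ we can find $\mb_\alpha\in\ba$ with
\begin{equation}\label{e:goal}
\mb_u\le\jj(A_u)\quad\text{and}\quad\jj(Y)\wedge\mb_u>0
\qquad\text{for all }Y\in\sS,\ u\in Q.
\end{equation}
The case $u=\emptyset$ is automatic.

\begin{lemma}\label{l:rg2}
$\de$ saturates the random graph.
\end{lemma}

\begin{proof}
Take a $\de$-consistent problem as in Observation \ref{o:rg}, and a small
$\sS\subseteq\de$. In $V^\ba$, put $\alpha\sim\beta$ if
$\jj([a_\alpha=a_\beta])\in\dot G$. Since $\jj$ is a homomorphism, $\sim$ is an
equivalence relation on $\lambda$, and $\jj(A_u)\in\dot G$ if and only if
$i_\alpha=i_\beta$ for all equivalent $\alpha,\beta\in u$. Let $\dot\ell(\alpha)$ be the
least element of the class of $\alpha$.

For $Y\in\sS$ and $u\in Q$, choose a condition $p=p_{Y,u}$ such that
$\mx_p\le\jj(Y\cap A_u)$ and $\mx_p$ decides $\dot\ell\restriction u$. Choose distinct
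$\gamma_\beta$ ($\beta<\lambda$) outside the domains of all these conditions, and set
\[ \mb_\alpha=\bigvee_{\beta\le\alpha}
\big(\|\dot\ell(\alpha)=\beta\|\wedge\mx_{\gamma_\beta,i_\alpha}\big). \]
If $\alpha\sim\alpha'$ and $\mb_\alpha,\mb_{\alpha'}\in\dot G$, then $\dot G$ contains
both $\mx_{\gamma_\beta,i_\alpha}$ and $\mx_{\gamma_\beta,i_{\alpha'}}$ for
$\beta=\dot\ell(\alpha)$, so $i_\alpha=i_{\alpha'}$. Thus $\mb_u\le\jj(A_u)$.

Now let $\ell$ be the value of $\dot\ell\restriction u$ decided by $p=p_{Y,u}$. As
$\mx_p\le\jj(A_u)$, the rule $h(\gamma_{\ell(\alpha)})=i_\alpha$ ($\alpha\in u$) defines
a condition. Its domain misses $\dm p$, so $0<\mx_{p\cup h}\le\jj(Y)\wedge\mb_u$. This
proves \eqref{e:goal}.
\end{proof}

We now recall the property $\qri$, following \cite[Definitions 5.1, 5.12, 9.5]{MS1}. As
there, a $\vp$-type is a consistent set of instances of $\vp$.

\begin{defn}\label{d:qr}
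\mbox{}
\begin{enumerate}
\item A decreasing sequence $\langle\ma_u:u\in Q\rangle$ of nonzero elements of $\ba$ is
a \emph{possibility} for $(T,\vp)$ if the following holds. Let $v\in Q$, and let $\mb>0$
be below $\ma_{\{\alpha\}}$ for each $\alpha\in v$, and below or disjoint from $\ma_u$
for each $u\subseteq v$. Then some model of $T$ has parameters $a_\alpha$
($\alpha\in v$) such that, for $u\subseteq v$, the set $\{\vp(x;a_\alpha):\alpha\in u\}$
is consistent exactly when $\mb\le\ma_u$.
\item $\qri(T,\vp,\lambda,\mu)$ says that for every ultrafilter $\de_*$ on $\ba$ and
every possibility for $(T,\vp)$ with terms in $\de_*$, there are sets $U_\epsilon$
($\epsilon<\mu$) covering $\lambda$, and nonzero $\md_{u,\epsilon}\le\ma_u$ for finite
$u\subseteq U_\epsilon$, such that:
\begin{itemize}
\item $\md_{u,\epsilon}\wedge\md_{v,\epsilon}=\md_{u\cup v,\epsilon}$ for finite
$u,v\subseteq U_\epsilon$;
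\item for all $\mb\in\de_*$ and $u\in Q$ there is $\epsilon$ with
$u\subseteq U_\epsilon$ and $\mb\wedge\md_{u,\epsilon}>0$.
\end{itemize}
\item $\qri(T,\lambda,\mu)$ says that (2) holds for all $\vp$ in some \emph{critical}
set of formulas. A set is critical if a regular ultrapower of a model of $T$, over an
index set of any size $\kappa$, is $\kappa^+$-saturated as soon as it realizes all
$\vp$-types of size at most $\kappa$ for $\vp$ in the set.
\end{enumerate}
\end{defn}

\begin{lemma}\label{l:qr}
If $\qri(T,\lambda,\mu)$ holds, then $\de$ saturates $T$.
\end{lemma}

\begin{proof}
It suffices to solve each $\de$-consistent problem $\theta_\alpha=\vp(x;a_\alpha)$ over
a countable $M\models T$, where $\qri(T,\vp,\lambda,\mu)$ holds. Since $\jj$ is onto and
$\de$ has no null member, $\de_*=\{\jj(X):X\in\de\}$ is an ultrafilter on $\ba$.

The elements $\ma_u=\jj(A_u)$ lie in $\de_*$ and form a possibility. Indeed, given $v$
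and $\mb$ as in \ref{d:qr}(1), intersect the sets $A_u$ with $\mb\le\ma_u$ and the
complements of the other $A_u$, for $u\subseteq v$. The result has image at least $\mb$,
so it contains a point $t$. The parameters $a_\alpha(t)$ are as required.

Take $U_\epsilon$ and $\md_{u,\epsilon}$ from \ref{d:qr}(2), and let $\sS\subseteq\de$
be small. For each $Y\in\sS$ and $u\in Q$, choose $\epsilon$ with
$u\subseteq U_\epsilon$ and a condition $p$ with
$\mx_p\le\jj(Y)\wedge\md_{u,\epsilon}$. Choose $\gamma$ outside the domains of all these
conditions, and set
\[ \mb_\alpha=\bigvee\{\mx_{\gamma,\epsilon}\wedge\md_{\{\alpha\},\epsilon}:
\alpha\in U_\epsilon\}. \]
The $\mx_{\gamma,\epsilon}$ are pairwise disjoint, so for nonempty $u$,
\[ \mb_u=\bigvee\{\mx_{\gamma,\epsilon}\wedge\md_{u,\epsilon}:u\subseteq U_\epsilon\}
\le\jj(A_u). \]
With the $\epsilon$ and $p$ chosen for $(Y,u)$, we have
$\jj(Y)\wedge\mb_u\ge\mx_p\wedge\mx_{\gamma,\epsilon}>0$. This proves \eqref{e:goal}.
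\end{proof}

\begin{rmk}
In \cite{MS1} one may also restrict $\qri$ to a critical set of possibilities. Our
argument covers this variant, since to solve a problem it uses the conclusion of
\ref{d:qr}(2) for just one sequence with $\ma_u\le\jj(A_u)$.
\end{rmk}

\section{The dividing line}\label{s:line}

\begin{theorem}\label{t:main}
Let $\aleph_0\le\mu<\lambda$. There is a regular ultrafilter $\de$ on $\lambda$ such
that, for every countable theory $T$ and every $M\models T$:
\begin{enumerate}
\item if $\qri(T,\lambda,\mu)$ holds, then $M^\lambda/\de$ is $\lambda^+$-saturated;
\item if $T$ is stable or is the theory of the random graph, then $M^\lambda/\de$ is
$\lambda^+$-saturated;
\item if $T$ is non-low or non-simple, then $M^\lambda/\de$ is not $\lambda^+$-saturated.
\end{enumerate}
In particular, the simple unstable theories do not all lie in one class of Keisler's
order.
\end{theorem}

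\begin{proof}
The ideal $\nn_\jj$ is admissible by Claim \ref{c:adm2}. By Lemma \ref{l:greedy}, the
sets $P_w$ extend to an ultrafilter $\de$ which is greedy for $\nn_\jj$, hence regular.
Identify $I$ with $\lambda$. Now (1) is Lemma \ref{l:qr}, and (2) is Claim
\ref{c:stable} together with Lemma \ref{l:rg2}. Theorems \ref{t:omit} and
\ref{t:keisler} give (3).

Finally, the random graph is simple and unstable, and there is a simple non-low theory
$T$ \cite{CK}. By (2) and (3), $T$ is unstable and is not $\trianglelefteq$ the theory
of the random graph.
\end{proof}

\end{document}
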